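\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ger}[1]{\mathfrak{#1}}
\newcommand{\rr}{\ger{rr}}
\newcommand{\rrf}{\rr_f}
\newcommand{\rri}{\rr_i}
\newcommand{\rrfi}{\rr_{fi}}
\newcommand{\non}[1]{\mathbf{non}(\mathcal #1)}
\newcommand{\cof}[1]{\mathbf{cof}(\mathcal #1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Separating the Rearrangement Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

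\begin{document}

\begin{abstract}
Can it take more permutations to give every conditionally convergent
series a new finite sum than to send every such series to $\pm\infty$?
We show that it can. Let $\rrf$ and $\rri$ be the numbers of
permutations needed for these two tasks, and let $\rrfi$ be the number
needed when either outcome is accepted. We prove in ZFC that
$\rri\leq\max\{\ger r,\cof N\}$ and that $\rrfi=\rri\leq\rrf$ whenever
$\cof N\leq\rrfi$. We then force $\cof N=\aleph_1$ while giving
$\rri\leq\rrf\leq\ger c$ any prescribed values $\nu$ with
$\nu^{\aleph_0}=\nu$. We also show that $\rrf<\non N$ is consistent.
These results answer questions of Blass, Brendle, Brian, Hamkins, Hardy,
and Larson.
\end{abstract}

\maketitle

\section{Introduction}

By Riemann's theorem, a conditionally convergent real series can be
rearranged to have a different finite sum, to diverge to $\pm\infty$, or
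to oscillate. Blass, Brendle, Brian, Hamkins, Hardy, and Larson
\cite{six} studied how many permutations are needed to do these things
to all such series. They found that at most four cardinals arise,
\[
\rr\leq\rrfi\leq\rrf,\ \rri .
\]
For $\rrf$ the outcome must be a new finite sum, for $\rri$ it must be
$\pm\infty$, for $\rrfi$ it may be either, and for $\rr$ oscillation is
allowed too.

Are the three larger numbers all the same? This is the first question in
\cite[Section~12]{six}. Our main result, Theorem~\ref{main}, says that
they need not be. Assume CH, and let $\aleph_1\leq\kappa\leq\lambda\leq\mu$
be cardinals, each equal to its own $\aleph_0$-th power. Then some
cardinal-preserving forcing extension satisfies
\[
\rr=\cof N=\aleph_1,\qquad \rrfi=\rri=\kappa,\qquad
\rrf=\lambda,\qquad \ger c=\mu .
\]
The equality of $\rrfi$ and $\rri$ here is unavoidable: we show that
$\rrfi=\rri\leq\rrf$ holds whenever $\cof N\leq\rrfi$. So, under
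$\cof N=\aleph_1$, we know exactly which equalities and strict
inequalities can hold among these numbers. We have not been able to
decide whether $\rrfi=\rri$ is a theorem of ZFC outright.

Section~\ref{defs} fixes notation. In Section~\ref{lower} we bound
$\rrfi$ and $\rrf$ from below by two Borel chromatic numbers. In
Section~\ref{realize} we develop a way of turning linear forms into
permutations, which underlies all our upper bounds. Section~\ref{upper}
uses it to prove
\[
\rri\leq\max\{\ger r,\cof N\}\quad\text{and}\quad
\rri\leq\max\{\rrfi,\cof N\},
\]
in a somewhat sharper form. The first inequality answers the last
question of \cite{six}, which asks for a known characteristic above
$\rrfi$. In Section~\ref{centered} we prove the consistency of
$\rrf<\non N$, which was left open at the end of \cite[Section~9]{six}.
Sections~\ref{recur} and \ref{perfect} contain two lemmas about products
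of Cantor spaces, and Section~\ref{product} combines everything to prove
the main theorem. Only Sections~\ref{centered} and \ref{product} use
forcing.

\subsection*{Earlier work}
It is shown in \cite{six} that $\rr\leq\non M$ and $\ger d\leq\rrfi$, and
that each of $\rr<\rrfi$, $\rrf=\rri<\ger c$, and $\rri<\non N$ is
consistent. Rodrigues \cite{rod} recently proved $\rr=\non M$ and deduced
$\cof M\leq\rrfi$. Corollary~\ref{cichon} shows that nothing more can be
proved about the three larger numbers in comparison with the individual
entries of Cicho\'n's diagram.

The idea of using Steinitz's polygonal confinement theorem in this
subject comes from \cite{six}. Predictors were introduced by Blass
\cite{blass}. Gaspar and Geschke \cite{gg} studied the two chromatic
numbers as cardinal characteristics, using Silver forcing and $E_0$
forcing. Products of $E_0$ forcings are known to add no splitting reals;
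see Zapletal \cite{zap1} and \cite[Section~3]{zap2}.
Lemma~\ref{recur:la} is a version of that fact which allows Silver
factors.

\section{Definitions, Conventions, and Basic Facts}\label{defs}

We identify a series with its sequence $a\in\R^\N$ of terms, so that
$\ell^1$ is the space of absolutely convergent series. For a permutation
$p$ of $\N$, put $p[j]=\{p(0),\dots,p(j-1)\}$ and
\[
\Delta^p_j(a)=\sum_{k\in p[j]}a_k-\sum_{k<j}a_k .
\]

\begin{df}
A permutation $p$ \emph{shifts} a convergent series $a$ by
$t\in[-\infty,\infty]$ if $\Delta^p_j(a)\to t$. The cardinal $\rrfi$ is
the least size of a set of permutations such that each conditionally
convergent series is shifted by some $t\neq0$ by a member of the set. We
get $\rrf$ by requiring $t$ to be finite and $\rri$ by requiring $t$ to
be infinite.
\end{df}

\begin{conv}
Adding an element of $\ell^1$ to a series does not affect its shifts. So,
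in proving upper bounds, we consider only \emph{dyadic} series, meaning
those with $a_k\in2^{-k}\mathbb Z\cap[-1,1]$ for all $k$.
\end{conv}

We use the standard notation of \cite{bj,hdbk}. In particular, $\ger r$
is the least size of a family of infinite subsets of $\N$ such that every
$X\subseteq\N$ almost includes, or is almost disjoint from, one of them.
Both $\rr$ and $\rrfi$ are uncountable, and $\ger d\leq\rrfi$, by
\cite[Sections~3 and~6]{six}.

\begin{df}
A \emph{predictor} consists of an infinite $D\subseteq\N$ and functions
$\pi_n:\N^n\to\N$ for $n\in D$. It \emph{predicts} $f\in\N^\N$ if
$f(n)=\pi_n(f\restr n)$ for all but finitely many $n\in D$. The cardinal
$\ger v$, the dual of the evasion number, is the least size of a family
of predictors such that every $f$ is predicted by one of them.
\end{df}

We recall why $\ger v\leq\cof N$. By Bartoszy\'nski's theorem
\cite[Section~2.3]{bj}, $\cof N$ is the least size of a family of
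sequences $(S_n)$, with $|S_n|\leq n+1$, such that every $f\in\N^\N$
satisfies $f(n)\in S_n$ for almost all $n$, for some member of the
family. Apply this to the restrictions of $f$ to consecutive intervals
of lengths $n+1$. A set of at most $n+1$ sequences branches at no more
than $n$ positions, so at some position of the $n$-th interval the
earlier values determine the next one. This defines a predictor.

\begin{df}
A \emph{form} is a finitely supported $\phi\in[-\frac12,\frac12]^\N$, and
$\ip\phi a=\sum_k\phi_ka_k$. A \emph{relation} among
$v^1,\dots,v^d\in\R^\N$ is a vector $c\in\R^d$ with
$\sum_ic_iv^i\in\ell^1$. A vector $r\in\R^d$ is \emph{admissible} for
$(v^1,\dots,v^d)$ if it is orthogonal to all relations. Equivalently,
some linear functional on $\R^\N$ that vanishes on $\ell^1$ sends each
$v^i$ to $r_i$.
\end{df}

The next lemma is the linear part of the L\'evy--Steinitz theorem.

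\begin{la}\label{interp}
If $r$ is admissible for $(v^1,\dots,v^d)$, then for all $l\in\N$ and
$\eps>0$ there is a form $\phi$, with rational entries and vanishing
below $l$, such that $|\ip\phi{v^i}-r_i|<\eps$ for all $i$.
\end{la}

\begin{proof}
The vectors $(\ip\phi{v^i})_{i\leq d}$, for forms $\phi$ vanishing below
$l$, make up a convex set. If $r$ were outside its closure, some
$c\in\R^d$ would satisfy
\[
c\cdot r>\frac12\sum_{k\geq l}\Big|\sum_ic_iv^i_k\Big| .
\]
Then $c$ would be a relation with $c\cdot r>0$, a contradiction. A small
perturbation makes the entries rational.
\end{proof}

\section{Lower Bounds, Rescaling Tails}\label{lower}

\begin{df}
A subset of $2^\N$ is \emph{$G_1$-independent} if no two of its points
differ in exactly one place. It is \emph{$E_0$-independent} if any two
distinct points of it differ in infinitely many places. Let $\chi(G_1)$
and $\chi(E_0)$ be the least numbers of Borel sets of the respective
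kinds that cover $2^\N$.
\end{df}

\begin{thm}\label{lower:thm}
$\chi(G_1)\leq\rrfi$ and $\chi(E_0)\leq\rrf$.
\end{thm}

\begin{proof}
For $x\in2^\N$ let
\[
u_n(x)=\prod_{i<n}\big(-2^{-2^i}\big)^{x(i)},
\]
so that $2^{-2^n}\leq|u_n(x)|\leq1$. Let $a^x$ consist of consecutive
groups of terms, the $n$-th of which repeats the pair
$u_n(x)/(n+1)$, $-u_n(x)/(n+1)$ exactly $2^{2^n}$ times. The series
converges to $0$, and the absolute values in the $n$-th group add up to
at least $2/(n+1)$. So $a^x$ is conditionally convergent.

Suppose that $x\neq x'$ differ in finitely many places. Then
$u_n(x')/u_n(x)$ is eventually equal to a constant $c=\pm2^d$, where
$d=\sum_i2^i(x(i)-x'(i))$ is a nonzero integer. If they differ in just
one place, then $c<0$. As $a^{x'}-ca^x$ is finitely supported, a
permutation that shifts $a^x$ by $t$ shifts $a^{x'}$ by $ct$.

Now fix a permutation $p$. The set of $x$ such that $p$ shifts $a^x$ by
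some $t\in(0,\infty]$ is Borel and $G_1$-independent, and the same goes
for $[-\infty,0)$. As $p$ ranges over a witness for $\rrfi$, these sets
cover $2^\N$. For $k\in\mathbb Z$, the set of $x$ such that $p$ shifts
$a^x$ by some $t$ with $2^k\leq|t|<2^{k+1}$ is Borel and
$E_0$-independent. As $k$ varies and $p$ ranges over a witness for
$\rrf$, these sets cover $2^\N$.
\end{proof}

\section{From Forms to Permutations, Polygonal Confinement}\label{realize}

We use the following version of Steinitz's theorem, due to Grinberg and
Sevast'yanov \cite{gs}. \emph{In a normed space of dimension $d$, finitely
many vectors of norm at most $1$ and with sum $0$ can be ordered so that
all partial sums have norm at most $d$.}

\begin{la}\label{block}
Let $I$ be finite, let $\phi\in[-\frac12,\frac12]^I$, and let $S$ be a set
of $d\geq1$ vectors $v\in\R^I$, each with $d\|v\|_\infty\leq\eta$ and
$|\sum_kv_k|\leq\eta$. Then the elements of $I$ can be given distinct
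times in $(0,2]$ so that, for all $\tau\in[0,2]$ and $v\in S$, the sum of
the $v_k$ with time at most $\tau$ is within $6\eta$ of
$(1-|\tau-1|)\ip\phi v$.
\end{la}

\begin{proof}
Consider the polytope of all $\psi\in[0,1]^I$ such that
$\ip\psi v=\ip{\phi+\frac12}v$ for every $v\in S$. It is nonempty, and a
vertex of it has at most $d$ coordinates outside $\{0,1\}$. Rounding
these, we get $B\subseteq I$ such that, for all $v\in S$,
\[
\Big|\sum_{k\in B}v_k-\ip\phi v\Big|\leq\tfrac32\eta
\quad\text{and}\quad
\Big|\sum_{k\in I\setminus B}v_k+\ip\phi v\Big|\leq\tfrac32\eta .
\]
Apply Steinitz's theorem, with the maximum norm on $\R^S$, to the vectors
$(v_k)_{v\in S}$, $k\in B$, after subtracting their mean. It orders $B$
so that the sum of each $v\in S$ over the first $l$ elements is within
$2\eta$ of $(l/|B|)\sum_{k\in B}v_k$. Give the $l$-th element the time
$l/|B|$. For $\tau\in[0,1]$, the sum up to time $\tau$ is then within
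$3\eta$ of $\tau\sum_{k\in B}v_k$. (This also holds if $B$ is empty.)
Treat $I\setminus B$ in the same way during the interval $(1,2]$, and add
the errors.
\end{proof}

\begin{df}\label{scheme}
A \emph{scheme} is a sequence of nonempty finite intervals
$I_0<I_1<\cdots$ of $\N$, possibly with gaps between them, together with
finite sets $S_n\subseteq\Q^{I_n}$ such that
\[
|S_n|\cdot\|v\|_\infty\leq2^{-n}\quad\text{and}\quad
\Big|\sum_kv_k\Big|\leq2^{-n}\qquad\text{for all }v\in S_n .
\]
It is \emph{rich} if also $\|v\|_1>4|S_n|^2$ for all $n$ and all
$v\in S_n$. A series $a$ \emph{follows} the scheme if
$a\restr I_n\in S_n$ for almost all $n$. A \emph{test sequence} for the
scheme is a sequence of forms $\phi_m$, all vanishing outside
$\bigcup_nI_n$, such that each $k\in\N$ is in the support of only
finitely many of them.
\end{df}

Given a scheme, write $a=a^\bullet+a^\circ$, where $a^\bullet$ is
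supported on $\bigcup_nI_n$ and $a^\circ$ on its complement. Suppose that
$a$ converges and follows the scheme. Then the numbers
$s_n=\sum_{k\in I_n}a_k$ are absolutely summable, so $a^\circ$ converges
to $\sum_ka_k-\sum_ns_n$. Hence $a^\bullet$ converges too. If the scheme
is rich, then $a^\bullet\notin\ell^1$.

\begin{la}\label{real}
Given a scheme and a test sequence $(\phi_m)$ for it, there are
permutations $p$ and $q$ with the following properties, for every
convergent series $a$ that follows the scheme.
\begin{enumerate}
\item If $\ip{\phi_m}a\to t\in[-\infty,\infty]$, then $p$ shifts $a$ by $t$.
\item If $\liminf_m\ip{\phi_m}a>0$ or $\limsup_m\ip{\phi_m}a<0$, then $q$
shifts $a$ by $+\infty$ or $-\infty$, respectively.
\end{enumerate}
\end{la}

\begin{proof}
Pass to a subsequence for which $\N$ is partitioned into nonempty finite
intervals $J_0<J_1<\cdots$ with $\phi_m$ supported on
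$\bigcup_{n\in J_m}I_n$. For $n\in J_m$, apply Lemma~\ref{block} to
$I_n$, $S_n$, and $\phi_m\restr I_n$, with $\eta=2^{-n}$, and add $m$ to
the resulting times. (If $S_n$ is empty, use any distinct times in
$(m,m+2]$.) Give each $k\notin\bigcup_nI_n$ the time $k$. Only finitely
many numbers have times below any given bound. Let $p$ list $\N$ in order
of time, breaking ties arbitrarily.

Let $a$ be convergent and follow the scheme. Consider an initial segment
of $p$ whose last element has time $\tau\in(m+1,m+2]$, with $m$ large. It
consists of the following:
\begin{itemize}
\item an initial segment of $\N\setminus\bigcup_nI_n$;
\item all the $I_n$ with $n<\min J_m$;
\item for each $n\in J_m\cup J_{m+1}$, the elements of $I_n$ with time at
most $\tau$, with at most one exception due to a tie.
\end{itemize}
As $\tau\to\infty$, the sum of $a$ over the first two parts tends to
$\sum_ka_k$. The sum over the third part is within
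$7\sum_{n\geq m}2^{-n}$ of the convex combination
\[
(m+2-\tau)\ip{\phi_m}a+(\tau-m-1)\ip{\phi_{m+1}}a .
\]
This proves (1). Since the $\phi_m$ now have disjoint supports, the sums
$\sum_{m^2\leq l<(m+1)^2}\phi_l$ form a test sequence. Applying (1) to it
gives (2).
\end{proof}

\section{Upper Bounds, Prediction}\label{upper}

\begin{la}\label{capture}
Let $\mathcal D$ be a dominating family, and let $\mathcal P$ be a family
of predictors that together predict every function. Then every dyadic
conditionally convergent series follows a rich scheme constructed from
one member of $\mathcal D$ and one member of $\mathcal P$.
\end{la}

\begin{proof}
Let $h(l)\geq2^l$ be the number of dyadic sequences of length $l$. Take
$g\in\mathcal D$, where we may assume $g(l)>l$ for all $l$, and take
$(D,(\pi_n))\in\mathcal P$. Put $l_0=0$, $l_{j+1}=g(l_j)$, and
$I_n=[l_{2n+1},l_{2n+2})$. We code finite rational vectors by natural
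numbers. For $n\in D$, let $S_n$ consist of those values
$v=\pi_n(b\restr I_0,\dots,b\restr I_{n-1})$, with $b$ dyadic, that lie
in $\Q^{I_n}$ and satisfy
\begin{equation}\label{bounds}
\|v\|_\infty\leq h(l_{2n})^{-2},\qquad
\Big|\sum_kv_k\Big|\leq h(l_{2n})^{-2},\qquad
\|v\|_1>4h(l_{2n})^2 .
\end{equation}
Then $|S_n|\leq h(l_{2n})$. So the pairs $(I_n,S_n)$ for $n\in D$, listed
in order, form a rich scheme.

Given a dyadic conditionally convergent $a$, choose $f(l)>l$ so large
that $\sum_{l\leq k<f(l)}|a_k|>4h(l)^2$ and that the sum of $a$ over any
finite interval above $f(l)$ has absolute value at most $h(l)^{-2}$. If
$g$ eventually dominates $f$, then $a\restr I_n$ satisfies \eqref{bounds}
for almost all $n$. If, in addition, the predictor predicts
$n\mapsto a\restr I_n$, then $a$ follows the scheme.
\end{proof}

\begin{thm}\label{reap}
$\rri\leq\max\{\ger r,\ger d,\ger v\}\leq\max\{\ger r,\cof N\}$.
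\end{thm}

\begin{proof}
Fix a rich scheme. For each $n$ there is a form $\phi_n$, supported on
$I_n$, with $|\ip{\phi_n}v|\geq1$ for all $v\in S_n$. Indeed, if
$d=|S_n|>0$, try $\phi_n=\sum_{u\in S_n}c_u\operatorname{sgn}(u)$, with the
$c_u$ independent and uniform in $[0,1/2d]$. For fixed $v$, the value
$\ip{\phi_n}v$ is an affine function of $c_v$ with slope $\|v\|_1$. So
$|\ip{\phi_n}v|<1$ has probability at most $4d/\|v\|_1<1/d$, and some
choice works for all $v$.

Let $\mathcal R$ be a witness for $\ger r$. If $a$ is convergent and
follows the scheme, there is $D\in\mathcal R$ such that
$\ip{\phi_n}a\geq1$ for almost all $n\in D$ or $\ip{\phi_n}a\leq-1$ for
almost all $n\in D$. The permutation $q$ that Lemma~\ref{real} assigns to
$(\phi_n)_{n\in D}$ shifts $a$ by $\pm\infty$. We have used $\ger r$
permutations for this scheme, and $\max\{\ger d,\ger v\}$ schemes suffice
by Lemma~\ref{capture}.
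\end{proof}

\begin{thm}\label{convert}
$\rri\leq\max\{\rrfi,\ger v\}$. Consequently, if $\ger v\leq\rrfi$, and in
particular if $\cof N\leq\rrfi$, then $\rrfi=\rri\leq\rrf$.
\end{thm}

\begin{proof}
Let $C$ be a witness for $\rrfi$. Given $p\in C$ and a rich scheme, let
$\phi_j$ be half the difference of the characteristic functions of $p[j]$
and $\{0,\dots,j-1\}$, restricted to $\bigcup_nI_n$. This is a test
sequence, and $\ip{\phi_j}a=\frac12\Delta^p_j(a^\bullet)$. If $a$ is
convergent and follows the scheme, then $a^\bullet$ is conditionally
convergent. So for some $p\in C$ these numbers tend to a nonzero limit,
finite or infinite, and the corresponding $q$ of Lemma~\ref{real} shifts
$a$ by $\pm\infty$. By Lemma~\ref{capture}, we get
$\rri\leq\max\{\rrfi,\ger d,\ger v\}$. Finally, recall that
$\ger d\leq\rrfi$.
\end{proof}

\section{Small Rearrangement Numbers, Centered Forcing}\label{centered}

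The conditions in \cite[Section~8]{six} must keep terms small relative to
a Steinitz constant, which grows when many conditions are combined. We
avoid this difficulty by adding a scheme and a test sequence, and
producing the permutation afterward.

\begin{la}\label{centered:la}
There is a $\sigma$-centered forcing of size $\ger c$ that adds countably
many permutations with the following property. Each conditionally
convergent series of the ground model is shifted by a nonzero real by one
of them, and by $\pm\infty$ by another.
\end{la}

\begin{proof}
Let $t$ be a linear functional on $\R^\N$ that vanishes on $\ell^1$. A
condition in $\PP_t$ is a pair $(s,F)$. Here $s$ is a finite sequence of
triples $(I_n,S_n,\phi_n)$, where the $(I_n,S_n)$ are as in the
definition of a scheme and $\phi_n$ is a rational form supported on
$I_n$. The second component $F$ is a finite set of convergent rational
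series. We put $(s',F')\leq(s,F)$ if $s'$ extends $s$, $F'\supseteq F$,
and each new triple satisfies
\[
a\restr I_n\in S_n\quad\text{and}\quad|\ip{\phi_n}a-t(a)|<2^{-n}
\qquad\text{for all }a\in F .
\]
There are only countably many possible $s$, and finitely many conditions
with the same $s$ have a common extension. So $\PP_t$ is
$\sigma$-centered.

Any $(s,F)$ with $s$ of length $n$ can be extended by one more triple.
Choose $l$, beyond the earlier intervals, so that each $a\in F$ has sum
at most $2^{-n}/(|F|+1)$ in absolute value over every finite interval
above $l$. The vector $(t(a))_{a\in F}$ is admissible, so
Lemma~\ref{interp} provides a suitable $\phi_n$ vanishing below $l$. Let
$I_n$ be an interval above $l$ that includes its support, and let
$S_n=\{a\restr I_n:a\in F\}$.

Thus $\PP_t$ adds a scheme and a test sequence such that every convergent
rational series $a$ of the ground model follows the scheme and has
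$\ip{\phi_n}a\to t(a)$. Lemma~\ref{real} gives two permutations that work
for all such $a$ with $t(a)\neq0$.

Index a basis of $\R^\N/\ell^1$ by distinct real numbers, and let $t_j$
send the basis vector with index $\xi$ to $\xi^j$. Vandermonde matrices
are invertible, so each $a\notin\ell^1$ has $t_j(a)\neq0$ for some
$j\in\N$. The finite-support product of the $\PP_{t_j}$ is as required.
\end{proof}

\begin{thm}\label{nonN}
It is consistent with ZFC that $\rrf=\rri=\aleph_1<\non N$.
\end{thm}

\begin{proof}
Start from a model of MA and $\ger c>\aleph_1$, and iterate the forcing
of Lemma~\ref{centered:la} for $\omega_1$ steps with finite supports.
Every series appears at an intermediate stage, so $\rrf=\rri=\aleph_1$.

The rest is as in \cite[Section~9]{six}. The iteration is
$\sigma$-centered, so it adds no random reals. By the countable chain
condition, any fewer than $\ger c$ reals of the extension are covered by
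a ground-model family of fewer than $\ger c$ null Borel sets. By MA,
these are all included in one null Borel set of the ground model. Hence
$\non N=\ger c$.
\end{proof}

\section{Unsplit Sets, Recurrence}\label{recur}

We regard $2^\N$ as a group under addition modulo $2$, and we identify
finite sets with their characteristic functions.

\begin{df}
A \emph{cube} is a set $\{w+\sum_{k\in K}b_k:K\subseteq\N\}$, where
$w\in2^\N$ and the \emph{blocks} $b_k$ are nonempty finite sets with
$\max b_k<\min b_{k+1}$. It is a \emph{Silver cube} if all its blocks are
singletons.
\end{df}

For a countable set $A$, we call the elements of $A\times\N$ the
\emph{bits} of $(2^\N)^A$, and we call $\{i\}\times\N$ the $i$-th
\emph{column}. A bit is identified with the point whose only $1$ is
there.

\begin{la}\label{recur:la}
Let $A_0\subseteq A$ be countable sets, let $Z=(2^\N)^A$, and let
$X:Z\to2^\N$ be continuous. Then there are
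\begin{itemize}
\item cubes $C_i$ for $i\in A$, which are Silver cubes for $i\in A_0$,
\item a value $\eps\in\{0,1\}$, and
\item locally constant functions $n_k\geq k$ on $\prod_{i\in A_0}C_i$,
\end{itemize}
such that $X(z)\big(n_k(z\restr A_0)\big)=\eps$ for all $k\in\N$ and all
$z\in\prod_{i\in A}C_i$.
\end{la}

\begin{proof}
Give $Z$ its Haar measure, and fix a nonprincipal ultrafilter on $\N$.
For a sequence $Y=(Y_n)$ of clopen sets, let $\rho_Y\in L^\infty(Z)$ be
the weak$^*$ limit of their characteristic functions along the
ultrafilter. We apply Boolean operations and translations to such
sequences termwise. Modulo null sets, $Y\mapsto\rho_Y$ is nonnegative,
finitely additive, and of total mass $1$, and
$\rho_{Y+g}(z)=\rho_Y(z+g)$. Moreover, almost every $z$ with
$\rho_Y(z)>0$ lies in infinitely many $Y_n$, because $\rho_Y$ has
integral $0$ over $Z\setminus\bigcup_{n\geq m}Y_n$ for every $m$.

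For a finite subgroup $H$ of $Z$, put
\[
Y^H_n=\{z:X(z+h)(n)=\eps\text{ for all }h\in H\},
\]
where $\eps$ is chosen so that $\rho_{Y^{\{0\}}}\neq0$.

We choose one block at each stage, visiting every column infinitely
often. Let $\Sigma$ be the group generated by the blocks chosen so far in
the columns of $A_0$, and let $H$ be generated by the other blocks chosen
so far. We also maintain a shrinking set $T$ of positive measure such
that
\begin{equation}\label{inv}
\rho_{Y^H}(z+\sigma)>0\quad
\text{for almost all }z\in T\text{ and all }\sigma\in\Sigma .
\end{equation}

At stage $k$, first use \eqref{inv} to shrink $T$ and find numbers
$n_{k,\sigma}\geq k$ with $T+\sigma\subseteq Y^H_{n_{k,\sigma}}$ for all
$\sigma\in\Sigma$. Choose a finite set $L_k$ of bits that includes the
earlier blocks and determines the values $X(\cdot)(n_{k,\sigma})$.
Arrange that the $L_k$ increase and exhaust $A\times\N$. Shrink $T$ again
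so that all its points agree on $L_k$.

Now choose a block in the current column $i$, above the bits of $L_k$ in
that column. We use the fact that the measure of $T\triangle(T+e)$ tends
to $0$ as the bit $e$ goes to infinity in the column.

If $i\in A_0$, take a bit $e$ for which $T\cap(T+e)$ has positive
measure. Use $e$ as the block and this intersection as the new $T$. Then
\eqref{inv} persists.

If $i\notin A_0$, write $Y=Y^H$, and shrink $T$ so that the values in
\eqref{inv} are at least some $\delta>0$. Take $N>\delta^{-|\Sigma|}$
distinct bits $e_1,\dots,e_N$ for which $T'=\bigcap_j(T+e_j)$ has
positive measure. For almost every $z\in T'$, the map $W\mapsto\rho_W(z)$
is a probability measure on the finite algebra generated by the sequences
$Y+\sigma+e_j$, and it gives each of them measure at least $\delta$. In
the $|\Sigma|$-fold power of this measure, the $N$ boxes
$\prod_{\sigma\in\Sigma}(Y+\sigma+e_j)$ have measure at least
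$\delta^{|\Sigma|}$. So two of them, say those for $j\neq j'$, meet in
positive measure. One pair $j,j'$ works on a set $T''\subseteq T'$ of
positive measure. Use $b=e_j+e_{j'}$ as the block, so that the new $Y^H$
is $Y\cap(Y+b)$. Since
\[
(Y+\sigma+e_j)\cap(Y+\sigma+e_{j'})=\big(Y\cap(Y+b)\big)+\sigma+e_j ,
\]
the set $T''+e_j\subseteq T$ can serve as the new $T$.

Let $z^*$ be the point that agrees on each $L_k$ with the points of $T$
at stage $k$. Let $C_i$ be the cube through $z^*(i)$ with the blocks
chosen in column $i$. Any $z\in\prod_iC_i$ agrees on $L_k$ with
$z'+\sigma+h$, for some $z'\in T$, $\sigma\in\Sigma$, and $h\in H$, all
taken just before the block of stage $k$ is chosen. Here $\sigma$ is
determined by finitely many bits of $z\restr A_0$. Since
$z'+\sigma\in Y^H_{n_{k,\sigma}}$, we have $X(z)(n_{k,\sigma})=\eps$.
\end{proof}

\section{Perfect Sets, Linear Algebra}\label{perfect}

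Theorem~\ref{lower:thm} exploits linear relations among the series
attached to the points of a cube. We now show that such relations do no
harm on suitable perfect sets. As in Mycielski's theorem, the points of
these sets will be chosen mutually generic.

The space of relations among $d$ series, viewed as a point in the compact
space of subspaces of $\R^d$, is a Borel function of the series. Indeed,
the set of $d$-tuples having a relation in a given closed ball is
$F_\sigma$. So the space of admissible vectors is a Borel function of the
series as well.

\begin{la}\label{twin}
Let $\bar w$ be a finite tuple of series, and let
$\bar v=(v^1,\dots,v^m)$ be continuous maps from $2^\N$ to $\R^\N$. Then
comeagerly many $x\in2^\N$ have the following property.
\begin{itemize}
\item[$(*)$] Let $(s,r)$ be admissible for $(\bar w,\bar v(x))$ and let
$\eps>0$. Then, for comeagerly many $x'$ in some neighborhood of $x$,
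there is $r'$ with $\|r'-r\|_\infty<\eps$ such that $(s,r,r')$ is
admissible for $(\bar w,\bar v(x),\bar v(x'))$.
\end{itemize}
\end{la}

\begin{proof}
Work in $\R^\N/\ell^1$, and fix a nonempty open set $O_0$. Consider triples
$(O,U,d)$, where $O\subseteq O_0$ is nonempty and open, $U$ is a
finite-dimensional subspace containing $\bar w$, and $\bar v(x)$ spans a
space of dimension $d$ modulo $U$ for comeagerly many $x\in O$. Such
triples exist, because the dimension is a Borel function of $x$. Choose
one with $d$ least. After shrinking $O$ and renumbering, there is a set
$\Omega$, comeager in $O$, on which $v^1(x),\dots,v^d(x)$ are independent
modulo $U$ and
\[
v^j(x)=\sum_{i\leq d}c_{ji}(x)v^i(x)+u_j(x)\qquad(j\leq m),
\]
with $c_{ji}(x)\in\R$ and $u_j(x)\in U$. The functions $c_{ji}$ and $u_j$
are Borel, so we may assume that they are continuous on $\Omega$. As
$O_0$ was arbitrary, it suffices to prove $(*)$ for $x\in\Omega$.

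Let $U'$ be spanned by $U$ and $\bar v(x)$, and let $t$ be a linear
functional on $U'$ that takes the values $(s,r)$ on $(\bar w,\bar v(x))$.
By the minimality of $d$, the vectors $v^1(x'),\dots,v^d(x')$ are
independent modulo $U'$ for comeagerly many $x'\in\Omega$. For such $x'$,
extend $t$ by $t(v^i(x'))=r_i$ for $i\leq d$. Then
\[
r'_j=t(v^j(x'))=\sum_{i\leq d}c_{ji}(x')r_i+t(u_j(x'))
\]
tends to $r_j$ as $x'\to x$.
\end{proof}

\begin{la}\label{perfect:la}
Let $A_0$ and $A_1$ be disjoint, nonempty, countable sets, and let
$Y=(2^\N)^{A_0}$ and $Z=(2^\N)^{A_1}$. Let $a:Y\times Z\to\Q^\N$ be
continuous, where $\Q$ is discrete, and suppose that no value of $a$ is
in $\ell^1$. Then there are
\begin{itemize}
\item a product $Y'\subseteq Y$ of Silver cubes,
\item a product $Z'\subseteq Z$ of perfect sets, and
\item locally constant maps $\phi_k$ from $Y'$ to the forms vanishing
below $k$,
\end{itemize}
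such that $\ip{\phi_k(y)}{a(y,z)}$ converges to a positive real for every
$(y,z)\in Y'\times Z'$.
\end{la}

\begin{proof}
Take a countable elementary submodel $M$ of a large $H(\theta)$
containing these data. Consider families of elements of $2^\N$ indexed by
$A_0\cup A_1$ and finitely many further indices. Call such a family
\emph{generic} if it lies in every comeager set, in the relevant product
space, that belongs to $M$. Changing finitely many bits preserves
genericity. By the Kuratowski--Ulam theorem, so does adjoining one more
element, taken from a suitable comeager set.

Fix a generic pair $(y,z_0)$. At the start of stage $k$, we have
\begin{itemize}
\item a group $\Sigma_k$ generated by finitely many bits of $Y$;
\item a finite product $P_k=\prod_{i\in A_1}P_{k,i}\subseteq Z$ such that
$y$ and the members of the $P_{k,i}$ together form a generic family;
\item a function $r_k:\Sigma_k\times P_k\to\R$ such that each
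$r_k(\sigma,\cdot)$ is admissible for $(a(y+\sigma,z))_{z\in P_k}$.
\end{itemize}
We begin with $\Sigma_0=\{0\}$, $P_0=\{z_0\}$, and $r_0=1$. This value is
admissible because $a(y,z_0)\notin\ell^1$.

By Lemma~\ref{interp}, choose forms $\phi_{k,\sigma}$, vanishing below
$k$, with
\begin{equation}\label{approx}
|\ip{\phi_{k,\sigma}}{a(y+\sigma,z)}-r_k(\sigma,z)|<2^{-k}
\qquad(\sigma\in\Sigma_k,\ z\in P_k).
\end{equation}
Choose a finite set $L_k$ of bits that distinguishes the points
$(y+\sigma,z)$ from each other and determines the terms of $a$ on the
supports of these forms. Arrange that the $L_k$ increase and exhaust all
the bits. Then perform one of the following two operations, keeping the
old values of $r_k$.

\emph{Adding a bit in a column of $A_0$.} The space of admissible vectors
for $(a(y,z))_{z\in P_k}$ is a Borel function of our family. So it is
continuous on a comeager set belonging to $M$, and hence on the generic
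families. For a bit $e$ far enough out in the column, and above $L_k$, we
can therefore choose vectors $r_{k+1}(\sigma+e,\cdot)$, admissible for
$(a(y+\sigma+e,z))_{z\in P_k}$, that are within $2^{-k-2}$ of
$r_k(\sigma,\cdot)$. Adjoin $e$ to $\Sigma_k$.

\emph{Duplicating a point $x\in P_{k,i}$.} For each $\sigma$, let
$\bar v(x)$ list the series $a(y+\sigma,z)$ with $z(i)=x$, and let
$\bar w$ list the others. The set of families in which $x$ satisfies
$(*)$ is coanalytic. By Lemma~\ref{twin} and the Kuratowski--Ulam theorem
it is comeager. It belongs to $M$, so it contains our family. We can
therefore find one $x'\neq x$, agreeing with $x$ on $L_k$ and keeping the
family generic, that works in $(*)$ with $\eps=2^{-k-2}$ for all
$\sigma\in\Sigma_k$. Adjoin $x'$ to $P_{k,i}$, and let the vectors $r'$
give the new values of $r_{k+1}$.

In both cases, each pair in $\Sigma_{k+1}\times P_{k+1}$ agrees on $L_k$
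with exactly one pair in $\Sigma_k\times P_k$. The values of $r_{k+1}$
and $r_k$ at these pairs differ by less than $2^{-k-2}$.

Schedule the operations so that every column of $A_0$ receives infinitely
many bits and every point that ever appears is duplicated infinitely
often. Let $Y'$ be the closure of $y+\bigcup_k\Sigma_k$, and let $Z'$ be
the product of the closures of the sets $\bigcup_kP_{k,i}$. Each
$(y',z')\in Y'\times Z'$ agrees on $L_k$ with a unique
$(y+\sigma_k,z_k)$, where $\sigma_k\in\Sigma_k$ and $z_k\in P_k$. As
$\sigma_k$ depends only on $y'$, we may put
$\phi_k(y')=\phi_{k,\sigma_k}$. The numbers $r_k(\sigma_k,z_k)$ converge
to a real that is at least $1-\sum_k2^{-k-2}=\frac12$. By \eqref{approx}
and the choice of $L_k$, so do the numbers $\ip{\phi_k(y')}{a(y',z')}$.
\end{proof}

\section{Prescribed Values, Product Forcing}\label{product}

Throughout this section, we assume CH in the ground model $V$, and we fix
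cardinals $\aleph_1\leq\kappa\leq\lambda\leq\mu$ with
$\kappa^{\aleph_0}=\kappa$, $\lambda^{\aleph_0}=\lambda$, and
$\mu^{\aleph_0}=\mu$.

\begin{df}
A condition in $\PP$ is a function $p$, with countable domain included in
$\mu$, such that $p(i)$ is
\begin{itemize}
\item a Silver cube if $i<\kappa$,
\item a cube if $\kappa\leq i<\lambda$, and
\item a nonempty perfect subset of $2^\N$ if $\lambda\leq i<\mu$.
\end{itemize}
A stronger condition has a larger domain and smaller values. We write
$x_i$ for the generic real in coordinate $i$.
\end{df}

Thus $\PP$ is a countable-support product of Silver, $E_0$, and Sacks
forcings. The choices made at successive splitting nodes identify each
$p(i)$ with $2^\N$. Under this identification, perfect sets become
perfect subsets of $p(i)$. If $p(i)$ is a cube, then cubes become cubes,
and if it is a Silver cube, then Silver cubes become Silver cubes.

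\begin{la}\label{fusion}
$\PP$ preserves cardinals and has the Sacks property. If $\dot f$ names
an element of $\N^\N$, then densely many $q$ force
$\dot f=F((\dot x_i)_{i\in\operatorname{dom}q})$ for some continuous
$F:\prod_iq(i)\to\N^\N$ in $V$.
\end{la}

\begin{proof}
This is the usual fusion argument, as in \cite{baum} for Sacks forcing.
Given $p_0$ and dense open sets $D_n$, we build conditions
$p_0\geq p_1\geq\cdots$ and increasing sets $K_n\subseteq\operatorname{dom}p_n$,
with $|K_n|\leq n$, that exhaust the domains. Fixing the first $n$ choices
in each coordinate of $K_n$ divides $p_n$ into at most $2^{n^2}$ pieces.
Strengthen the pieces one at a time so that they lie in $D_n$, putting
each one back before going on. In a Sacks coordinate of $K_n$, this means
replacing that piece alone. In a cube coordinate of $K_n$, it means
replacing the cube by the sum of the strengthened piece and the group
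generated by the first $n$ blocks. Outside $K_n$, we simply keep the
stronger value.

The result, $p_{n+1}$, has the same first $n$ splitting levels as $p_n$
on $K_n$. So the coordinatewise intersection $q$ is a condition, and all
its pieces of level $n$ lie in $D_n$. Letting $D_n$ decide the $n$-th
value of a name, we obtain the continuous function, the Sacks property,
and the preservation of $\aleph_1$. By CH and the $\Delta$-system lemma,
$\PP$ has the $\aleph_2$-chain condition.
\end{proof}

\begin{thm}\label{main}
$\PP$ preserves cardinals and forces
\[
\rr=\cof N=\aleph_1,\qquad \rrfi=\rri=\ger r=\kappa,\qquad
\rrf=\lambda,\qquad \ger c=\mu .
\]
In particular, $\rr<\rrfi=\rri<\rrf<\ger c$ is consistent with ZFC.
\end{thm}

\begin{proof}
By CH and the Sacks property, $\cof N=\aleph_1$ in the extension, and the
functions and predictors of $V$ are families as in Lemma~\ref{capture}.
Hence $\rr=\aleph_1$, as $\rr\leq\non M\leq\cof N$.

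For $\nu\in\{\kappa,\lambda,\mu\}$, call a real \emph{$\nu$-supported} if
it is obtained by applying a continuous function from $V$ to
$(x_i)_{i\in A}$, for some countable $A\subseteq\nu$ in $V$. There are
exactly $\nu$ such reals. By Lemma~\ref{fusion} every real is
$\mu$-supported, so $\ger c=\mu$.

\emph{Lower bounds.} We show that $\chi(E_0)\geq\lambda$ if
$\lambda>\aleph_1$. By the chain condition, any fewer than $\lambda$
Borel sets have codes that are added by the coordinates in some set $B\in V$
of size less than $\lambda$. Take $i\in\lambda\setminus B$. Suppose that
a condition $p$, with $i$ in its domain, forces $\dot x_i$ into one of
these sets, $\dot C$, and forces $\dot C$ to be $E_0$-independent. Let $b$
be the first block of $p(i)$. Translation by $b$ in coordinate $i$ is an
automorphism of $\PP$ that fixes $p$ and the name for the code of
$\dot C$. So $p$ also forces $\dot x_i+b\in\dot C$, a contradiction. Thus
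$x_i$ is not covered.

If $\kappa>\aleph_1$, the same argument with $i<\kappa$, where $b$ is a
singleton, gives $\chi(G_1)\geq\kappa$. By Theorem~\ref{lower:thm} and
the uncountability of the rearrangement numbers, $\rrfi\geq\kappa$ and
$\rrf\geq\lambda$ in all cases.

\emph{The value of $\rri$.} Given a condition and a name $\dot X$ for a
subset of $\N$, strengthen the condition so that $\dot X$ is read by a
continuous function. Let $A$ be its domain, and identify its coordinates
with $2^\N$. Lemma~\ref{recur:la}, with $A_0=A\cap\kappa$, gives a stronger
condition. Its conclusion is coanalytic and so applies to the generic
point. This condition therefore forces that some infinite
$\kappa$-supported set is included in $\dot X$ or disjoint from it. So
$\ger r\leq\kappa$, and Theorem~\ref{reap} gives
\[
\kappa\leq\rrfi\leq\rri\leq\max\{\ger r,\aleph_1\}=\ger r\leq\kappa .
\]

\emph{The value of $\rrf$.} We may assume $\lambda<\mu$. Let a condition
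force that $\dot a$ is dyadic and conditionally convergent. By
Lemma~\ref{capture}, strengthen it to force $\dot a\restr I_n\in S_n$ for
all $n\geq n_0$, for a particular $n_0$ and a particular rich scheme in
$V$. Strengthen it further so that $\dot a^\bullet$ is read by a
continuous function $F$ and so that its domain $A$ meets both $\lambda$
and $\mu\setminus\lambda$.

Every value of $F$ has its restriction to $I_n$ in $S_n$ for all
$n\geq n_0$, since otherwise some piece of the condition would force the
contrary. By richness, no value of $F$ is in $\ell^1$. Apply
Lemma~\ref{perfect:la} with $A_0=A\cap\lambda$ and $A_1=A\setminus\lambda$,
and restrict the resulting forms to $\bigcup_nI_n$. Again the conclusion
applies to the generic point. We obtain a stronger condition forcing that
some $\lambda$-supported test sequence $(\phi_k)$ has
$\ip{\phi_k}{\dot a}$ converging to a positive real. By Lemma~\ref{real},
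$\dot a$ is shifted by that real by a permutation that depends only on
the scheme and the test sequence. There are at most $\lambda$ such pairs,
so $\rrf\leq\lambda$.
\end{proof}

\begin{cor}\label{cichon}
Let $\ger x$ be any of $\rrfi$, $\rri$, and $\rrf$. Of the ten entries of
Cicho\'n's diagram, none is provably $\geq\ger x$, and all except
$\non N$ and $\cof N$ are provably $\leq\ger x$. Those two are not.
\end{cor}

\begin{proof}
Theorem~\ref{main} gives a model of $\cof N<\ger x$, and
Theorem~\ref{nonN} gives a model of $\ger x<\non N$. The other eight
entries are at most $\cof M$, and $\cof M\leq\ger x$ by \cite{rod}.
\end{proof}

\section{Questions}

The following would complete the comparison of the three numbers.

\begin{que}
Does ZFC prove $\rrfi=\rri$?
\end{que}

By Theorem~\ref{convert}, a counterexample must satisfy
$\rrfi<\rri\leq\ger v\leq\cof N$. The same is true of any model in which
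$\rrf<\rri$, or in which the three numbers are pairwise distinct. In our
proof, a finite shift supplies forms that can be added together without
any further hypothesis. Prediction is used only to control the partial
sums while passing from one form to the next.

\begin{que}
Can $\cof N$ be replaced by $\cof M$ in Theorem~\ref{reap}?
\end{que}

\begin{que}
Is any familiar characteristic other than $\ger c$ provably $\geq\rrf$?
\end{que}

Theorem~\ref{main} rules out $\max\{\ger r,\cof N\}$.

\end{document}
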